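\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Commuting Differential Operators for Slepian's Problem on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all piecewise smooth regions of the two-dimensional sphere whose Slepian concentration operator commutes with non-scalar differential operators of bounded order as the bandwidth grows. For the full band of spherical harmonics these are the axisymmetric regions. When even and odd harmonics are treated separately, they are the regions bounded by one spherical conic, by parallels, or by meridians. The proof associates a polynomial integral of a spherical billiard to a commuting operator. In every dimension we also write down the Slepian functions of a region bounded by a generic quadric, and we show that only quadrics admit a complete family of commuting operators.
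\end{abstract}

\section{Introduction}

A concentration problem $(\Omega,E)$ on the unit sphere $S^n\subset\R^{n+1}$, $n\ge2$, consists of a region $\Omega$ and a finite-dimensional space $E$ of band-limited functions. Its concentration operator is
\[
T:E\to E,\qquad Tf=P(\chi f),
\]
where $\chi$ is the indicator function of $\Omega$ and $P$ is the orthogonal projection onto $E$. The eigenfunctions of $T$ are the \emph{Slepian functions}. A \emph{region} will be a non-empty proper open subset which is the interior of its closure, and whose boundary consists of finitely many compact $C^\infty$ hypersurfaces with corners (arcs, if $n=2$) meeting only along their boundaries.

We use two bands. The \emph{full band} $V_L$ is spanned by the spherical harmonics of degree at most $L$. The \emph{parity band} $W_L$ is spanned by those of degrees $L,L-2,L-4,\dots$, and consists of the restrictions of homogeneous polynomials of degree $L$. We consider $W_L$ only when $\Omega=-\Omega$. In that case $T$ respects the splitting $V_L=W_L\oplus W_{L-1}$.

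A linear differential operator $D$ on $S^n$ with smooth coefficients is called a \emph{prolate operator} for $(\Omega,E)$ if $D$ and its formal adjoint $D^*$ preserve $E$, and $DT=TD$ on $E$. We call $\Omega$ \emph{solvable} for one of the two bands if there is an $N$ such that, for infinitely many $L$, it has a prolate operator of order at most $N$ which is not a constant multiple of the identity. Some bound on the order is needed, since a suitable polynomial in the Laplacian annihilates $E$.

The known examples are the following.

On the real line, Slepian and Pollak \cite{SP} found that the concentration operator of an interval commutes with the prolate spheroidal operator. Slepian \cite{Slepian} extended this to Euclidean balls.

On the sphere, Gr\"unbaum, Longhi and Perlstadt \cite{GLP}, following Gilbert and Slepian \cite{GS}, found a second-order operator for a cap. It is the standard tool for computing the Slepian functions of a cap \cite{SDW}, and it has been extended to vector and tensor fields \cite{MPS}. Simons and Dahlen \cite{SD} treated two antipodal caps and the belt between them, with one operator for each parity.

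All these spherical regions are axisymmetric. For other shapes, such as latitude-longitude boxes \cite{BKK} and spherical ellipses \cite{AK}, the matrix of $T$ is diagonalized numerically. As far as we know, it has remained open whether any non-axisymmetric region is solvable, and no converse theorem on the sphere has been available. See \cite{GVZ} for the general search for such commuting pairs.

In this paper we give the complete list on $S^2$, for operators of any order. By a \emph{conic}, or a \emph{quadric} if $n>2$, we mean the zero set on the sphere of a non-zero quadratic form.

\begin{theorem}\label{thm:main}
Let $\Omega\subset S^2$ be a region.
\begin{enumerate}
\item[(a)] $\Omega$ is solvable for the full band if and only if it is invariant under the rotations about an axis. If such a region is not a cap, then for each $N$ and all large $L$, every prolate operator of order at most $N$ is a polynomial in the generator of these rotations.
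\item[(b)] Let $\Omega=-\Omega$. Then $\Omega$ is solvable for the parity band if and only if $\partial\Omega$ lies in one conic, or in finitely many parallels with a common axis, or in finitely many great circles with a common point. If the conic is non-degenerate and not circular, then for each $N$ and all large $L$, every prolate operator of order at most $N$ is a polynomial in the second-order operators $F_1,F_2$ of \eqref{eq:F}.
\end{enumerate}
\end{theorem}

Our method is to let $L$ tend to infinity. A sequence of prolate operators has a limit symbol, whose restriction to unit vectors is a polynomial integral of the billiard in $\Omega$. The solution of the polynomial Birkhoff conjecture by Bolotin \cite{Bolotin}, Bialy and Mironov \cite{BM} and Glutsyuk \cite{Glutsyuk} then applies. Integrability of the billiard is not enough, however. The symbol satisfies further conditions away from the unit vectors, and these exclude most integrable billiard tables.

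Two further results hold in all dimensions. Theorem \ref{thm:quadric} gives $n$ commuting prolate operators and an explicit Slepian basis for a region bounded by a generic quadric. Theorem \ref{thm:higher} shows that $n$ such operators can exist only when the boundary lies in a quadric.

The paper is arranged in the following way. Section \ref{sec:principles} introduces the limit symbols. Section \ref{sec:quadrics} contains the constructions. In Section \ref{sec:two} we prove Theorem \ref{thm:main} and list some subcases. Section \ref{sec:higher} treats the converse in higher dimensions.

\section{Principles of the Large Bandwidth Limit}\label{sec:principles}

We write $E_L$ for either band, and set $\delta=1$ for $V_L$ and $\delta=2$ for $W_L$. The coordinates are $x_0,\dots,x_n$, and $X_{ij}=x_i\partial_j-x_j\partial_i$.

\subsection{Polynomials on the Sphere}

Let $R=\R[x]/(|x|^2-1)$. The degree of $f\in R$ is the least degree of a polynomial representing it. It is additive, because $\R[x]/(|x|^2)$ is a domain. On the great circle $e_1\cos t+e_2\sin t$, the coefficient of $e^{it\deg f}$ in $f$ is the value of the leading part of $f$ at the null vector $(e_1-ie_2)/2$. It is therefore non-zero for a generic great circle.

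The ring $R$ is factorial by Nagata's criterion. Indeed $1-x_0$ is prime, and inverting it gives a localization of the polynomial ring in the stereographic coordinates.

If $0\ne f\in R$ vanishes on a piece $\Gamma$ of a smooth hypersurface, then one of its prime factors vanishes on a smaller piece. A prime $q$ vanishing on $\Gamma$ divides every $f$ vanishing on $\Gamma$, since otherwise their common zeros would have codimension at least two. Moreover $\nabla q\neq0$ on a dense subset of $\Gamma$. Otherwise $q$ divides each $X_{ij}q$, so that $X_{ij}q=c_{ij}q$ with constants $c_{ij}$. These vanish by skew-symmetry, and $q$ would be constant.

\subsection{Admissible Symbols}

A \emph{symbol} is a complex polynomial function $\sigma(x,p)$ on
\[
TS^n=\{(x,p):|x|=1,\ x\cdot p=0\}\cong T^*S^n.
\]
We write $\deg\sigma$ for its degree in $p$, and put $h=|p|^2-1$.

For a great circle $\gamma$ with unit speed, expand
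\[
\sigma_\gamma(t,s):=\sigma(\gamma(t),s\gamma'(t))=\sum c_{kj}\,e^{ikt}(s-1)^j .
\]
Our first condition is
\begin{equation}\tag{$G_\delta$}
\text{for every }\gamma,\quad c_{kj}=0\ \text{ whenever }\ |k|>\delta j .
\end{equation}
Reversing $\gamma$ gives the same condition at $s=-1$. Clearly $(G_1)$ implies $(G_2)$.

A \emph{wall} is a small connected smooth open piece $\Gamma$ of $\partial\Omega$. Let $(y,z)$ be Fermi coordinates along $\Gamma$, with $y$ the signed distance, positive in $\Omega$. Let $(\eta,\zeta)$ be the dual momenta, and let $\sum\sigma_{ij}(z,\zeta)\eta^iy^j$ be the Taylor series of $\sigma$ in $y$. Our second condition is
\begin{equation}\tag{$B_\Gamma$}
\sigma_{ij}=0\ \text{ whenever }\ i>2j .
\end{equation}
In particular $\sigma$ does not depend on $\eta$ over $\Gamma$. When $\deg\sigma\le2$, this is all that $(B_\Gamma)$ says.

A symbol is \emph{admissible} if it satisfies $(G_\delta)$, and $(B_\Gamma)$ for every wall. Each condition defines an algebra which is closed under complex conjugation. In terms of the weights
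\[
w_\gamma^\pm(\sigma)=\max\{\pm k-\delta j:c_{kj}\neq0\},\qquad
w_\Gamma(\sigma)=\max\{i-2j:\sigma_{ij}\not\equiv0\},
\]
the conditions read $w^\pm_\gamma\le0$ and $w_\Gamma\le0$.

\begin{lemma}\label{lem:division}
Let $\sigma$ satisfy $(G_\delta)$ and $(B_\Gamma)$, and let $I$ be its restriction to $\{h=0\}$.
\begin{enumerate}
\item[(i)] $I$ is constant along geodesics and invariant under reflection at $\Gamma$. It is a polynomial of degree at most $\deg\sigma$ in the angular momenta $x_ip_j-x_jp_i$.
\item[(ii)] If $I=0$, then $\sigma=h\tau$ for a symbol $\tau$ vanishing over $\Gamma$. Every prime of $R$ vanishing on $\Gamma$ divides $\tau$.
\item[(iii)] Suppose $\sigma=qh\sigma'$, where $q\in R$, $\deg q\ge\delta$, and $q=0$, $\nabla q\ne0$ on $\Gamma$. Then $\sigma'$ satisfies $(G_\delta)$ and $(B_\Gamma)$. If $\deg q>\delta$, then $\sigma'=0$ on $\{h=0\}$.
\end{enumerate}
\end{lemma}

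\begin{proof}
(i) The two invariance properties are the cases $j=0$ of the two conditions. They hold separately for the even and odd parts of $I$ in $p$. Making these parts homogeneous with powers of $|p|^2$, we get Killing tensors of degree at most $\deg\sigma$. A Killing tensor of degree $k$ on the sphere is a polynomial of degree $k$ in the angular momenta \cite{Thompson}.

(ii) The two homogenized parts now vanish identically, and $\sigma$ differs from their sum by a multiple of $h$. Over $\Gamma$ the product $h\tau$ is independent of $\eta$, which forces $\tau=0$ there. For the last claim, apply the preceding subsection to the coefficients of the polynomial $p\mapsto\tau(x,p-(p\cdot x)x)$.

(iii) The part of $qh$ of highest weight at $\Gamma$ is $c(z)y\eta^2$ with $c$ nowhere zero. Hence $w_\Gamma(\sigma')=w_\Gamma(\sigma)\le0$. The weights $w_\gamma^\pm$ are additive under products, and $w_\gamma^\pm(qh)=\deg q-\delta$ for generic $\gamma$. Thus $w_\gamma^\pm(\sigma')\le\delta-\deg q$ for generic $\gamma$, and by continuity for all $\gamma$. If this bound is negative, then $\sigma'_\gamma$ has no term with $j=0$.
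\end{proof}

\begin{prop}\label{prop:vanishing}
Suppose that a non-zero admissible symbol vanishes on $\{h=0\}$. If $\delta=1$, then $\Omega$ is a cap. If $\delta=2$, then $\partial\Omega$ lies in a quadric.
\end{prop}

\begin{proof}
Take such a symbol $\sigma=h\tau$ of least degree. Every prime vanishing on some wall divides $\tau$, so there are finitely many of them up to constant factors. Let $q$ be their product. Since $\tau$ vanishes over all walls, we have $q=0$ on $\partial\Omega$, and $\nabla q\ne0$ on a dense subset of $\partial\Omega$. If $\deg q>\delta$, then by Lemma \ref{lem:division}(iii) the symbol $\sigma/(qh)$ contradicts the choice of $\sigma$. Hence $\deg q\le\delta$, which settles the case $\delta=1$. For $\delta=2$, the symmetry of $\Omega$ gives $q(-x)=\pm q(x)$. So $q$ or $q^2$ is a quadratic form.
\end{proof}

\subsection{From Prolate Operators to Symbols}

We shall use that $E_L$ realizes all $N$-jets at every point when $L\ge N$. This is clear in a gnomonic chart, where $W_L$ is a fixed non-vanishing function times the polynomials of degree at most $L$.

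\begin{prop}\label{prop:limit}
Suppose that for infinitely many $L$ there is a $d$-dimensional space $C_L$ of prolate operators of order at most $N$ for $(\Omega,E_L)$. Then there is a $d$-dimensional space of admissible symbols of degree at most $N$. If the operators in each $C_L$ commute with each other, then these symbols Poisson commute.
\end{prop}

\begin{proof}
\emph{Step 1: the limit.} Let $L\ge2N$, and let $\mathcal P_L$ be the space of operators of order at most $N$ preserving $E_L$. For $D\in\mathcal P_L$ and $g\in W_N$, the function $D(x_0^{L-N}g)\in V_L$ vanishes to order at least $L-2N$ on $\{x_0=0\}$. Therefore
\[
g\longmapsto x_0^{2N-L}D(x_0^{L-N}g)
\]
maps $W_N$ to $V_{2N}$. By the remark on jets, this map determines $D$. So $\dim\mathcal P_L$ is bounded independently of $L$.

The space $\mathcal P_L$ is invariant under $SO(n+1)$. This group has finitely many irreducible representations of bounded dimension. By Frobenius reciprocity, each has finite multiplicity among the operators of order at most $N$. Thus all the $\mathcal P_L$ lie in one finite-dimensional invariant space $\mathcal D$. The principal symbols of its elements are $SO(n+1)$-finite, hence polynomial.

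Choose a basis $D^{(a)}$ of $\mathcal D$ adapted to the filtration by order. Denote the orders by $N_a$ and the principal symbols, which are linearly independent, by $\sigma^{(a)}$. Write the elements of $C_L$ as
\[
D_L=\sum_a c_{a,L}\,L^{-N_a}D^{(a)},
\]
and choose a basis of $C_L$ which is orthonormal in the coordinates $c_{a,L}$. We pass to a subsequence along which the parity of $L$ is fixed and these bases converge. Each basis element has a limit symbol $\sigma=\sum c_a\sigma^{(a)}$, and the $d$ limit symbols are independent. In any chart,
\begin{equation}\label{eq:local}
D_L=\sum_{|\alpha|\le N}a_{\alpha,L}\Big(\frac{\partial}{iL}\Big)^{\alpha},\qquad
a_{\alpha,L}\to a_\alpha\ \text{in }C^\infty,\qquad \sigma=\sum a_\alpha p^\alpha .
\end{equation}
Hence $D_L^*$ has the limit symbol $\bar\sigma$, and $iL[D_L,D_L']$ has the limit symbol $\pm\{\sigma,\sigma'\}$. It remains to prove that $\sigma$ is admissible.

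\emph{Step 2: the condition $(G_\delta)$.} Let $\gamma(t)=e_1\cos t+e_2\sin t$ and $f_\ell=(x\cdot e_1+i\,x\cdot e_2)^\ell$. Along $\gamma$ the gradient of $\log f_1$ is $i\gamma'$. So \eqref{eq:local} gives
\[
e^{-i\ell t}(D_Lf_\ell)(\gamma(t))=\Pi_L(t,\ell/L),
\]
where $\Pi_L(t,s)$ is a polynomial of degree at most $N$ in $s$, and $\Pi_L\to\sigma_\gamma$. For $\ell=L,L-\delta,\dots$ the harmonic $f_\ell$ lies in $E_L$. Then $D_Lf_\ell\in E_L$ has no frequency above $L$ on $\gamma$.

Fix $k>0$ and let $L$ be large. The $k$-th Fourier coefficient of $\Pi_L$ vanishes at $s=1-\delta j/L$ for all integers $0\le j<k/\delta$. Its limit therefore vanishes to order at least $k/\delta$ at $s=1$. The same argument for $D_L^*$ deals with $k<0$.

\emph{Step 3: the condition $(B_\Gamma)$.} Put
\[
\beta_D(f,g)=\int_\Omega\big(Df\,\bar g-f\,\overline{D^*g}\big).
\]
If $D$ and $D^*$ preserve $E_L$, then $DT=TD$ means that $\beta_D=0$ on $E_L\times E_L$. The subspaces $\{D\in\mathcal D:\beta_D=0\text{ on }E_L\times E_L\}$ decrease along our subsequence, so they stabilize. For large $L$, the form $\beta_{D_L}$ thus vanishes on the union of all the bands of the subsequence.

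By density it vanishes on all smooth functions if $\delta=1$, and on all smooth functions of the parity of $L$ if $\delta=2$. In the second case $D_L$ commutes with the antipodal map, since it does so on $W_L$. Extending test functions by parity, we see in both cases that $\beta_{D_L}(f,g)=0$ for $f,g$ supported near a point of $\Gamma$. In other words,
\begin{equation}\label{eq:chi}
D_L(\chi f)=\chi D_Lf
\end{equation}
near that point, in the sense of distributions.

Apply \eqref{eq:chi} to $f=y^re^{iL\zeta\cdot z}$, and fix $z$ and $\zeta$. Then $D_L$ acts as an ordinary differential operator in $y$, with Taylor expansion
\[
\sum_{k,j}c_{kj}\,y^j\partial_y^k,\qquad c_{kj}=(iL)^{-k}a_{kj,L},\qquad a_{kj,L}\to\sigma_{kj}(z,\zeta).
\]
Let $\delta_0$ be the Dirac mass at $y=0$. The singular part of $y^j\partial_y^k(\chi y^r)$ is $r!\,y^j\delta_0^{(k-r-1)}$. Fix $w\ge1$ and $1\le e\le w$, and take $r=w-e$. The coefficient of $\delta_0^{(e-1)}$ in \eqref{eq:chi} gives
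\[
\sum_{j\ge0}(-1)^j\,e(e+1)\cdots(e+j-1)\,c_{j+w,j}=0,\qquad e=1,\dots,w .
\]
The polynomials $e(e+1)\cdots(e+j-1)$ with $j<w$ are independent on $\{1,\dots,w\}$. So each $c_{j+w,j}$ with $j<w$ is a fixed linear combination of those with $j\ge w$, which are $O(L^{-2w})$. Hence $a_{j+w,j,L}=O(1/L)$ for $j<w$. In the limit this is $(B_\Gamma)$.
\end{proof}

Our definition of a prolate operator covers the classical one. Suppose that $D$, of order at most $L$, is given only near $\bar\Omega$ and commutes on $C^\infty(\bar\Omega)$ with $f\mapsto P(\chi f)|_{\bar\Omega}$. It induces a linear map $A$ of $E_L$ commuting with $T$. The value $Af(x)$ depends only on the jet of $f$ at $x$, of the order of $D$, for $x\in\Omega$, and by analyticity for all $x$. So $D$ extends to the sphere. Testing on $C_c^\infty(\Omega)$ gives $D^*=A^*$ on $E_L$, and $D$ is a prolate operator.

\section{Prolate Operators and Slepian Functions of Quadrics}\label{sec:quadrics}

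\subsection{Operators Preserving the Parity Band}

For a real quadratic form $b$, define on $S^n$ the symmetric operator
\[
G_b=\dv(b\nabla)+L(L+n+1)\,b .
\]

\begin{prop}\label{prop:G}
The operator $G_b$ preserves $W_L$. If $b=0$ on $\partial\Omega$, then it is a prolate operator for $(\Omega,W_L)$.
\end{prop}

\begin{proof}
Let $f$ be a homogeneous polynomial of degree $L$. With $\Delta_0$ and $\nabla_0$ the Euclidean operators, we have on the sphere
\[
\Delta f=\Delta_0f-L(L+n-1)f,\qquad \nabla b\cdot\nabla f=\nabla_0b\cdot\nabla_0f-2Lbf .
\]
Therefore
\begin{equation}\label{eq:flat}
G_bf=b\,\Delta_0f+\nabla_0b\cdot\nabla_0f ,
\end{equation}
which is again homogeneous of degree $L$.

Now let $D=\dv(a\nabla)+U$, with a real symmetric tensor $a$ and a real function $U$. If $a$ annihilates the normal of $\partial\Omega$, then $\beta_D=0$ by Green's formula. This applies to $G_b$.
\end{proof}

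For an axisymmetric $b$ this gives the operator of \cite{SD}.

\subsection{Separation of Variables}

Let $b_0<\dots<b_n$ be non-zero numbers, not all of one sign. In this subsection
\[
q=\sum_i\frac{x_i^2}{b_i},\qquad\Omega=\{q>0\},
\]
and we set
\begin{equation}\label{eq:F}
F_i=\sum_{j\ne i}\frac{X_{ij}^2}{b_i-b_j}-\frac1{b_i}G_{x_i^2},\qquad i=1,\dots,n .
\end{equation}

The points $0,b_0,\dots,b_n$ cut $[b_0,b_n]$ into $n+1$ intervals. Choose $\varepsilon\in\{0,1\}^{n+1}$ and $r\ge0$ with $|\varepsilon|+2r=L$. Prescribe how many of the points $\theta_1<\dots<\theta_r$ lie in each open interval. On the set of such configurations, the function
\[
2\sum_{k<l}\log|\theta_k-\theta_l|+\sum_k\Big(\log|\theta_k|+\sum_i\big(\varepsilon_i+\tfrac12\big)\log|\theta_k-b_i|\Big)
\]
is strictly concave and tends to $-\infty$ at the boundary. At its unique maximum,
\begin{equation}\label{eq:stieltjes}
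\sum_{l\ne k}\frac2{\theta_k-\theta_l}+\frac1{\theta_k}+\sum_i\frac{\varepsilon_i+1/2}{\theta_k-b_i}=0,\qquad k=1,\dots,r .
\end{equation}
To these data we attach the polynomial
\begin{equation}\label{eq:f}
f=x^\varepsilon\prod_{k=1}^r\ \sum_{i=0}^n\frac{x_i^2}{\theta_k-b_i}\ \in W_L .
\end{equation}
Equilibrium problems of this kind are due to Stieltjes \cite[\S6.8]{Szego}, and products of this form are familiar from sphero-conal harmonics \cite{Volkmer}. Here the additional charge at $0$ accounts for the boundary of $\Omega$.

\begin{theorem}\label{thm:quadric}
The operators $F_1,\dots,F_n$ are prolate operators for $(\Omega,W_L)$. They commute with each other and are algebraically independent. The polynomials \eqref{eq:f} form an orthogonal basis of $W_L$ consisting of Slepian functions of $\Omega$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:G}, $F_i$ preserves $W_L$. It has the form $\dv(a\nabla)+U$. On $\partial\Omega$ a normal vector is $\nu=(x_j/b_j)_j$, and
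\[
a(\nu,p)=\sum_j\frac{x_ix_j}{b_ib_j}(x_ip_j-x_jp_i)-\frac{x_i^2}{b_i}\,\nu\cdot p=-\frac{x_ip_i}{b_i}\,q=0 .
\]
So $F_i$ is a prolate operator. At $x=(1,0,\dots,0)$ its principal symbol is a non-zero multiple of $p_i^2$, which proves independence.

Every $f\in W_L$ extends uniquely to a homogeneous harmonic polynomial in $x_0,\dots,x_{n+2}$ which depends on the last two variables only through $x_{n+1}^2+x_{n+2}^2$. Apply $X_{i,n+1}^2+X_{i,n+2}^2$ to the extension and restrict to $\R^{n+1}$. The result is $-x_i^2\Delta_0f-2x_i\partial_if$, which is $-G_{x_i^2}f$ by \eqref{eq:flat}. Thus $F_i$ acts on the extensions as
\[
\sum_{0\le j\le n+2,\ j\ne i}\frac{X_{ij}^2}{b_i-b_j},\qquad b_{n+1}=b_{n+2}=0 .
\]
These are the Uhlenbeck--Gaudin operators \cite{Kuznetsov}, which commute as a consequence of the relations $[X_{ij}^2,X_{ik}^2+X_{jk}^2]=0$. Hence $[F_i,F_j]$ annihilates $W_L$. It has order at most three, so it is zero for $L\ge3$. Being polynomial in $L$, it is zero for all $L$.

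We turn to the Slepian functions. Put $\alpha(z)=\prod_i(z-b_i)$. The sphero-conal coordinates $\lambda_j\in(b_{j-1},b_j)$ on the positive orthant are defined by
\[
\sum_i\frac{x_i^2}{z-b_i}=\frac{\prod_{j=1}^n(z-\lambda_j)}{\alpha(z)} .
\]
The volume element is a constant times $\prod_{j<k}(\lambda_k-\lambda_j)\prod_j|\alpha(\lambda_j)|^{-1/2}d\lambda_j$. Setting $z=0$ gives $q=\prod\lambda_j/\prod b_i$. Hence the orthant and its intersection with $\Omega$ are both boxes $I_1\times\dots\times I_n$, with endpoints among $0,b_0,\dots,b_n$. Up to a constant factor,
\[
f=\prod_j Y(\lambda_j),\qquad Y(z)=\prod_i|z-b_i|^{\varepsilon_i/2}\prod_k(z-\theta_k).
\]

Define a rational function $v$ by
\begin{equation}\label{eq:ode}
z\alpha Y''+\big(\tfrac12z\alpha'+\alpha\big)Y'=vY .
\end{equation}
It has no pole at $\theta_k$, by \eqref{eq:stieltjes}. It has none at $b_i$, where the exponents of the equation are $0$ and $1/2$. So $v$ is a polynomial of degree at most $n$, and its coefficient of $z^n$ is $L(L+n+1)/4$.

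Let $f,\tilde f$ come from different data. If $\varepsilon\ne\tilde\varepsilon$, they are orthogonal over $S^n$ and over $\Omega$ by symmetry. If $\varepsilon=\tilde\varepsilon$, then \eqref{eq:ode} gives, on each $I_j$,
\[
\big(z|\alpha|^{1/2}(Y'\tilde Y-Y\tilde Y')\big)'=\pm(v-\tilde v)\,Y\tilde Y|\alpha|^{-1/2}.
\]
The Wronskian is bounded, so the differentiated expression vanishes at both ends of $I_j$. In particular $v\ne\tilde v$, since otherwise $Y$ and $\tilde Y$ would be proportional. Integrating, we find that the coefficients of $v-\tilde v$, a polynomial of degree less than $n$, form a non-zero vector in the kernel of the matrix
\[
\Big(\int_{I_j}z^{k-1}Y\tilde Y|\alpha|^{-1/2}\,dz\Big)_{j,k=1}^n .
\]
By Vandermonde's formula, the determinant of this matrix is proportional to the integral of $f\tilde f$ over the box. So $f$ and $\tilde f$ are again orthogonal over both $S^n$ and $\Omega$.

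For given $\varepsilon$ there are $\binom{r+n}{n}$ polynomials \eqref{eq:f}, as many as there are monomials of degree $L$ with parities $\varepsilon$. They therefore form an orthogonal basis of $W_L$, and $T$ is diagonal in it.
\end{proof}

\section{Solvable Regions on the Two-Dimensional Sphere}\label{sec:two}

Now $n=2$, and $M=x\times p$ is the angular momentum. By Lemma \ref{lem:division}(i), the restriction $I$ of an admissible symbol is a polynomial on the sphere $|M|=1$. Since real and imaginary parts of admissible symbols are admissible, we may work with real symbols.

\subsection{Walls on Conics}

Let $\Gamma$ be a wall with nowhere vanishing geodesic curvature, lying on a conic $Ax\cdot x=0$. The symmetric matrix $A$ is then invertible. We write $e$ and $\nu$ for the unit tangent and unit normal of a wall, and distinguish two cases.

In the \emph{elliptic case} the eigenvalues of $A$ are distinct. We put
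\[
B=A^{-1},\qquad q=Ax\cdot x,\qquad J=Bp\cdot p+Bx\cdot x,\qquad K=BM\cdot M .
\]
On $\{h=0\}$ we have $J=\tr B-K$, which is the classical quadratic integral of the billiard in a spherical ellipse \cite{Veselov,Bolotin}. The matrices $\mathrm{Id},A,B$ are linearly independent. The forms $q$ and $K$ are prime in $R$, because a quadratic form which is a product of two affine functions on the sphere is degenerate or has a multiple eigenvalue.

In the \emph{circular case} we may suppose $\Gamma\subset\{x_0=c\}$ with $0<|c|<1$. We put
\[
q=x_0-c\ \ (\delta=1),\qquad q=x_0^2-c^2\ \ (\delta=2),\qquad J=M_0,\qquad K=M_0-\nu_0,
\]
where $\nu_0$ is the $0$-th component of $\nu$, which is constant on $\Gamma$.

\begin{lemma}\label{lem:algebra}
Every admissible symbol has the form $\sigma=\Phi(J,qh)$ for a polynomial $\Phi$, each of whose terms has degree at most $\deg\sigma$ in $p$.
\end{lemma}

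\begin{proof}
We prove this for a larger algebra. In the elliptic case we impose only $(G_2)$ and $(B_\Gamma)$. In the circular case we impose $(G_\delta)$ and $(B_\Gamma)$, and also $(B_{-\Gamma})$ if $\delta=2$.

Both $qh$ and $J$ belong to this algebra. Only the elliptic $J$ needs a check. Along $\Gamma$ the vector $B\nu$ is parallel to $x$, so $J$ is independent of $\eta$ there. Also
\begin{equation}\label{eq:Jgamma}
J_\gamma=\mathrm{const}+(s^2-1)\,B\gamma'\cdot\gamma' ,
\end{equation}
which gives $(G_2)$.

Let $\sigma$ lie in the algebra. We first show that $I$ is a polynomial in $K$, starting from the standard fact that a billiard integral is constant on the geodesics tangent to the wall \cite{Bolotin,BM}. At a point of $\Gamma$, with $\nu=x\times e$, the unit vector $e\cos\phi+\nu\sin\phi$ has momentum $\nu\cos\phi-e\sin\phi$. Invariance under $\phi\mapsto-\phi$ gives $dI_\nu(e)=0$. Along $\Gamma$ the derivative $\nu'$ is a non-zero multiple of $e$. Hence $I$ equals a constant $c_0$ on the arc traced by $\nu$.

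The prime $K$ vanishes on this arc, so $I=c_0+KI_1$. Over each point of $\Gamma$ the function $K$ is invariant under reflection and not identically zero. Thus $I_1$ is also invariant under reflection. By induction on the degree, $I$ is a polynomial in $K$.

We can therefore write $I=g(J)$ on $\{h=0\}$, with $\deg g(J)\le\deg\sigma$. By Lemma \ref{lem:division}, $\sigma-g(J)=qh\sigma'$, where $\sigma'$ lies in the algebra and $\deg\sigma'\le\deg\sigma-2$. A second induction completes the proof.
\end{proof}

\begin{prop}\label{prop:conic}
Suppose there is a non-constant admissible symbol. In the elliptic case, $\delta=2$ and $\partial\Omega\subset\{q=0\}$. In the circular case, all walls lie on parallels $x_0=\mathrm{const}$.
\end{prop}

\begin{proof}
Write the symbol as $\sigma=\Phi(J,qh)$ with $\Phi$ non-constant. Let $\Gamma'$ be a wall on which $q\ne0$. At $x\in\Gamma'$ the function $\sigma(x,\cdot)$ depends only on $p\cdot e$, where $e$ is now tangent to $\Gamma'$.

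\emph{The elliptic case.} Let $u_1,u_2$ be orthonormal coordinates on $T_xS^2$ in which $Bp\cdot p=\lambda_1u_1^2+\lambda_2u_2^2$. Then
\begin{equation}\label{eq:lambda}
\lambda_1+\lambda_2=\tr B-Bx\cdot x,\qquad\lambda_1\lambda_2=q(x)\det B .
\end{equation}
The equality $\lambda_1=\lambda_2$ holds at only four points, and we shrink $\Gamma'$ to avoid them. Then $J$ and $qh$ are independent affine functions of $u_1^2,u_2^2$. So $\sigma(x,\cdot)$ is non-constant and even in each $u_j$. Consequently $e$ lies along a coordinate axis, say the second.

Since $\sigma$ does not depend on $u_1^2$, we obtain $\lambda_1\partial_1\Phi+q(x)\partial_2\Phi=0$ identically. Hence $\lambda_1/q$ is constant on $\Gamma'$. Moreover $\lambda_1=B\nu\cdot\nu$ is constant, because its derivative along $\Gamma'$ is a multiple of $B\nu\cdot e=0$. By \eqref{eq:lambda} we have $\lambda_1\neq0$, and so $q$, $\lambda_2$ and $Bx\cdot x$ are constant too. As $\mathrm{Id},A,B$ are independent, the squares of the coordinates of $x$ in an eigenbasis of $A$ are constant on the arc $\Gamma'$. This is impossible, so $\partial\Omega\subset\{q=0\}$.

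Suppose now that $\delta=1$. Let $\Phi_k$ be the leading homogeneous part of $\Phi$, of degree $k\ge1$. For $\gamma=e_1\cos t+e_2\sin t$ and $\xi=e_1-ie_2$, formula \eqref{eq:Jgamma} shows that the coefficient of $e^{2ikt}(s-1)^k$ in $\sigma_\gamma$ is
\[
2^{-k}\,\Phi_k(-B\xi\cdot\xi,\ A\xi\cdot\xi).
\]
By $(G_1)$ this vanishes on the complex cone $\xi\cdot\xi=0$. The cone is irreducible, so one linear factor of $\Phi_k$ vanishes on it. This contradicts the independence of $\mathrm{Id},A,B$.

\emph{The circular case.} Shrink $\Gamma'$ to avoid the poles. Let $u_1,u_2$ be the components of $p$ along the parallel and the meridian, so that $J=(1-x_0^2)^{1/2}u_1$. Again $\sigma(x,\cdot)$ is non-constant, and it is even in $u_2$. Hence $\Gamma'$ lies on a parallel or on a meridian.

On a meridian $\sigma$ is independent of $u_1$. Then $\Phi(U,V)$ is a polynomial in
\[
V-\frac{q(x)}{1-x_0^2}\,U^2 ,
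\]
and so $q/(1-x_0^2)$ is constant along $\Gamma'$. Since $|c|<1$, this is false.
\end{proof}

\subsection{Walls on Great Circles}

\begin{prop}\label{prop:lines}
Suppose that $\delta+1$ great circles with linearly independent unit normals $n_1,\dots,n_{\delta+1}$ each contain a wall. Then every admissible symbol is constant on $\{h=0\}$.
\end{prop}

\begin{proof}
By analyticity an admissible symbol $\sigma$ satisfies the wall condition along the whole of each circle. Let $\gamma$ parametrize the first circle, and put
\[
u(t)=\prod_{j\ge2}n_j\cdot\gamma(t).
\]
This trigonometric polynomial has degree $\delta$ and $2\delta$ simple real zeros.

Let $t_0$ be one of the zeros, and let $y$ be the signed distance to the other circle through $\gamma(t_0)$. Over $\gamma$ the symbol depends only on $p\cdot\gamma'$. So near $t_0$,
\[
\sigma_\gamma(t,s)=\sigma\Big(\gamma(t),\frac{s\,\nabla y}{\nabla y\cdot\gamma'}\Big).
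\]
It follows that the coefficient of $s^k$ in $\sigma_\gamma$ vanishes to order at least $k/2$ at $t_0$.

Together with $(G_\delta)$, this makes $\sigma_\gamma$ constant on the union of the lines $t=t_0$ and $s=\pm1$. Thus $\sigma_\gamma=c_0+u(t)(s^2-1)\psi$. The factor $u(t)(s^2-1)$ has weight zero at each $t_0$ and at $s=\pm1$. As in Lemma \ref{lem:division}(iii), $\psi$ has the same vanishing properties as $\sigma_\gamma$. By induction,
\[
\sigma_\gamma=g\big(u(t)(s^2-1)\big)
\]
for a polynomial $g$.

A unit speed geodesic with momentum $M\ne\pm n_1$ meets $\gamma$ at the two points $\pm n_1\times M/|n_1\times M|$. There its velocity has a component $s$ along $\gamma'$ with $s^2-1=-|n_1\times M|^2$. Put $\mu_{ij}=M\cdot(n_i\times n_j)$ and evaluate $\sigma$ at these points. We find
\[
I=g(-\mu_{12}\mu_{13})\quad(\delta=2),\qquad I=g(\pm\mu_{12}|n_1\times M|)\quad(\delta=1).
\]
In the second case both signs occur, so $I$ is a polynomial in $\mu_{12}^2\big(1-(n_1\cdot M)^2\big)$.

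The same formulas hold, with another polynomial, after exchanging the indices $1$ and $2$. If $I$ is not constant, compare the leading parts of the two expressions on the irreducible cone $M\cdot M=0$. For $\delta=2$ we find that $\mu_{13}$ and $\mu_{23}$ are proportional. For $\delta=1$ we find that $n_1\cdot M$ and $n_2\cdot M$ are proportional. Both contradict the independence of the normals.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We use the following consequence of the main theorem of \cite{Glutsyuk}, which rests on \cite{Bolotin,BM}.

\begin{quote}
\emph{Suppose that the billiard in a connected domain of $S^2$ with piecewise $C^2$ boundary has a first integral which is polynomial in the velocity and non-constant on unit vectors. Then the boundary consists of arcs of conics and geodesic segments.}
\end{quote}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The listed regions are solvable. For parallels about the $x_0$-axis we take $X_{12}$, and for a conic we use Proposition \ref{prop:G}. For great circles through $(1,0,0)$ we take $G_{x_1^2+x_2^2}-X_{12}^2$. Its tensor is $\sin^2\vartheta\,\partial_\vartheta\otimes\partial_\vartheta$, where $\vartheta$ is the colatitude, and this annihilates the normal of every meridian.

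Conversely, let $\Omega$ be solvable. Apply Proposition \ref{prop:limit} to the span of the identity and a non-scalar prolate operator. We obtain a non-constant admissible symbol $\sigma$, which we may take real. Let $I$ be its restriction to $\{h=0\}$.

If $I$ is constant, then Proposition \ref{prop:vanishing} applies to $\sigma-I$, and we are done. So let $I$ be non-constant. One of its homogenized even and odd parts is a polynomial integral, non-constant on unit vectors, of the billiard in each component of $\Omega$.

If the geodesic curvature of $\partial\Omega$ is non-zero somewhere, the quoted theorem provides a curved wall on a conic, and Proposition \ref{prop:conic} gives the conclusion. Otherwise $\partial\Omega$ lies in finitely many great circles, each containing a wall. By Proposition \ref{prop:lines}, their normals span a space of dimension at most $\delta$. Hence $\Omega$ is a hemisphere if $\delta=1$, and the circles have a common point if $\delta=2$.

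It remains to identify the prolate operators. By Proposition \ref{prop:limit}, for all large $L$ the dimension of the space of prolate operators of order at most $N$ does not exceed that of the space of admissible symbols of degree at most $N$.

In (a), an axisymmetric region other than a cap has a wall on a small circle. By Lemma \ref{lem:algebra}, an admissible symbol has the form $\Phi(M_0,qh)$. Subtracting the admissible symbol $\Phi(M_0,0)$ leaves zero, by Proposition \ref{prop:vanishing}. So the dimension is at most $N+1$, and this is attained by the powers of $X_{12}$.

In (b), for a non-degenerate and non-circular conic, Lemma \ref{lem:algebra} bounds the dimension by the number of monomials of degree at most $N/2$ in two variables. By Theorem \ref{thm:quadric}, this is attained by the monomials in $F_1,F_2$.
\end{proof}

\subsection{Subcases of the Classification}

\subsubsection{Two antipodal elliptic caps}
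Replacing $\Omega$ by the interior of its complement replaces $T$ by $1-T$. Applying Theorem \ref{thm:quadric} to both summands of $V_L=W_L\oplus W_{L-1}$, we obtain the elliptic version of the polar gap problem of \cite{SD}.

\begin{cor}
For two antipodal non-circular elliptic caps, and for the belt between them, the polynomials \eqref{eq:f} of degrees $L$ and $L-1$ form a Slepian basis of $V_L$.
\end{cor}

\subsubsection{Single ellipses, polygons and boxes}
Theorem \ref{thm:main}(a) shows that the operator of \cite{GLP} has no counterpart for the other shapes in common use, even when their billiards are integrable.

\begin{cor}
Let $\Omega$ be a single non-circular elliptic cap, a lune of angle less than $\pi$, a spherical polygon with a corner, or a latitude-longitude box which is not a full zone. Then the least order of a non-scalar prolate operator for $(\Omega,V_L)$ tends to infinity with $L$.
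\end{cor}

\section{Complete Families of Prolate Operators in Higher Dimensions}\label{sec:higher}

In any dimension, a region invariant under a one-parameter group of rotations is solvable. A complete family of operators, as in Theorem \ref{thm:quadric}, is much more restrictive. The following converse does not use the classification of integrable billiards.

\begin{theorem}\label{thm:higher}
Let $\Omega\subset S^n$ be a region, $n\ge2$. Suppose that for some $N$ and infinitely many $L$, the problem $(\Omega,E_L)$ has $n$ algebraically independent prolate operators of order at most $N$ which commute with each other. For the full band, $\Omega$ is then a cap. For the parity band, $\partial\Omega$ lies in a quadric.
\end{theorem}

\begin{proof}
Prolate operators form an algebra. Fix $l$ so large that
\[
\binom{l+n}{n}>(2lN+1)^{n-1},
\]
and apply Proposition \ref{prop:limit} to the polynomials of degree at most $l$ in the given operators. We get a space $\mathcal S$ of Poisson commuting admissible symbols, of dimension $\binom{l+n}{n}$ and of degree at most $lN$.

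Their restrictions to $\{h=0\}$ form a space $\mathcal I$ of functions on the manifold of oriented great circles. This manifold is the symplectic reduction of $\{h=0\}$ and has dimension $2n-2$. The functions in $\mathcal I$ Poisson commute on it. Hence their differentials span a complex space of dimension at most $n-1$ at every point.

Let $k\le n-1$ be the maximal dimension, attained at $\gamma_0$ by the differentials of $I_1,\dots,I_k\in\mathcal I$. By the holomorphic constant rank theorem, near $\gamma_0$ every $I\in\mathcal I$ is an analytic function of $I_1,\dots,I_k$. Choose $Z_1,\dots,Z_k$ among the rotations $X_{ij}$ with $\det(Z_aI_b)(\gamma_0)\neq0$. Then $I$ is determined by the function
\[
(t_1,\dots,t_k)\longmapsto I\big(e^{t_1Z_1}\cdots e^{t_kZ_k}\gamma_0\big).
\]
By Lemma \ref{lem:division}(i), this is a trigonometric polynomial of degree at most $lN$ in each variable. Therefore
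\[
\dim\mathcal I\le(2lN+1)^{n-1}<\dim\mathcal S .
\]
So a non-zero admissible symbol vanishes on $\{h=0\}$, and Proposition \ref{prop:vanishing} completes the proof.
\end{proof}

\end{document}
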